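\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4-1}

\begin{document}

\title{Classification of topological ladder models with any number of legs and any hopping range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological ladders with two legs and couplings between adjacent cells fall into six known types, which differ in the momentum distribution of their edge modes. Here we extend this classification to chiral ladders with $2m$ legs and hopping range $R$. We determine exactly which numbers, momenta and masses of Wilson fermions occur at each nonzero winding number in the BDI and AIII classes. The six types become the first term of the sequence $6,18,43,91,\dots$ With longer couplings, the edge modes of a straight cut can miss a Wilson fermion, and even the symmetry class. We show that a cut in which one sublattice overhangs the other restores the correspondence in a stronger form. At every momentum, the difference between the left and right edge distributions is twice the winding density. Their sum gives the number, momenta and mass ratios of the Wilson fermions. For almost every ladder, the leg-resolved distributions determine the whole Hamiltonian up to a constant factor. These relations are exact at finite range and hold asymptotically for long-range hopping, including the dipolar case.
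\end{abstract}

\maketitle

\section{Introduction}

In ladders of ultracold atoms both the amplitudes and the phases of the couplings can be controlled, and the momentum distribution is a standard observable \cite{Atala,Mancini}. It is therefore natural to ask how much of a topological insulator can be read from the momentum distribution of its edge modes. Velasco and Paredes studied this question for two legs and couplings between adjacent cells \cite{VP,VP17}. They found three types of ladder in the BDI class and three in the AIII class, each with its own configuration of at most two Wilson fermions. In that setting the edge distribution is the inverse square of the energy band, so it has one peak per fermion.

For more legs or longer couplings, the established bulk-edge correspondence is an equality between two integers \cite{Prodan}. The zero modes have been obtained from the roots of a polynomial \cite{Verresen,Chen,Grizzi}, from matrix pencils \cite{Lee}, from zeros of Bloch functions \cite{Iakoub} and from the Wiener-Hopf factorization \cite{Alase}. Their dependence on the cut has been studied for the bowtie ladder \cite{Ryu}. The winding of the Bloch states can also be followed with bulk probes \cite{Mazza,DiColandrea}. To our knowledge, the admissible Wilson fermion configurations have not been determined beyond Ref.~\cite{VP}, nor has the bulk Hamiltonian been recovered from edge momentum distributions.

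Here we solve both problems for non-interacting ladders. We give necessary and sufficient conditions for a Wilson fermion configuration to occur in each class (Results 1 and 2), and a canonical geometry with the fewest bonds (Result 3). We then prove a bulk-edge correspondence that holds at each momentum, and whose integral is the usual one (Result 4). Finally, we show that the edge distributions are complete invariants of a generic ladder (Result 5).

The tools are classical. Wiener-Hopf factorization was applied to topological zero modes in Ref.~\cite{Alase}. At finite range our zero modes form what analysts call a model space \cite{Garcia}, and the sum of Poisson kernels in Eq.~(\ref{eq:lorentz}) is the known diagonal of its reproducing kernel, used for instance in system identification \cite{Ninness}. Our treatment of long-range hopping borrows the use of Hankel operators from the theory of Toeplitz determinants \cite{Basor}.

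\section{Hamiltonian characterization of chiral ladders}

\subsection{Hamiltonian and symmetry classes}

We consider a translationally invariant ladder with a gap at zero energy and an on-site chiral operator $U_S$, with $U_S^2=1$. The gap forces the two eigenspaces of $U_S$ to have the same dimension $m$. In an eigenbasis there are $m$ legs of type $a$ and $m$ of type $b$, and
\begin{equation}
H=-\sum_{x,j}\left(\hat b_x^\dagger D_j\,\hat a_{x+j}+\text{h.c.}\right),
\end{equation}
where $x$ labels the cells and the $D_j$ are $m\times m$ matrices. The Bloch Hamiltonian is $-M(k)$, with
\begin{equation}
M(k)=\begin{pmatrix}0&D^\dagger(k)\\ D(k)&0\end{pmatrix},\quad D(k)=\sum_jD_je^{ijk}.
\end{equation}
Throughout we assume that $D(k)$ is invertible and that
\begin{equation}\label{eq:decay}
\sum_j(1+|j|)\,\|D_j\|<\infty .
\end{equation}
This includes hopping that decays as $|j|^{-3}$. We say that the ladder has range $R\geq1$ if $D_j=0$ for $|j|>R$. Reference~\cite{VP} treats $m=R=1$.

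We write
\begin{equation}
z(k)=\det D(k)=\rho(k)\,e^{i\varphi(k)}.
\end{equation}
Then $\rho=E_1\cdots E_m$ is the product of the positive energy bands. The derivative $\varphi'(k)$ is the \textit{winding density}, and $\nu=\int\varphi'\,dk/2\pi$ is the winding number. The ladder is topological if $\nu\neq0$.

A ladder is in the BDI class if all $D_j$ are real for some orthonormal bases of the $a$ legs and of the $b$ legs. It is in the AIII class if no constant unitary $U_T$ satisfies $U_TM^*(-k)U_T^\dagger=M(k)$. We use two criteria, proved in Appendix~A:

\textit{a)} If $\rho(k)$ or $\operatorname{tr}M^2(k)$ is not even in $k$, the class is AIII.

\textit{b)} For $m=1$ and $\nu\neq0$, the class is BDI if the $D_j$ are real up to a common phase, and AIII otherwise.

\subsection{Poles of the propagator}\label{sec:poles}

For range $R$ we set $d=2mR$ and $w=e^{ik}$. Then $Q(w)=w^{mR}z$ is a polynomial of degree at most $d$. Counting roots at infinity, it has $d$ roots
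\begin{equation}
w_j=e^{i\kappa_j-\mu_j},\qquad 0<|\mu_j|\leq\infty .
\end{equation}
A root with finite $\mu_j$ is a pole of the propagator $M^{-1}$ at $k=\kappa_j+i\mu_j$. By the argument principle, $mR+\nu$ roots lie inside the unit circle, so $|\nu|\leq mR$. We need three standard facts.

\textit{i) Reflection.} Replacing a factor $w-w_j$ by $1-w_j^*w$ moves a root from inside the circle to outside. This lowers $\nu$ by one and preserves $\rho$.

\textit{ii) Fej\'er-Riesz theorem} \cite{Szego}. A strictly positive trigonometric polynomial $f$ of degree at most $d$ equals $|Q(e^{ik})|^2$ for a polynomial $Q$ with $d$ roots inside the circle. This $Q$ is unique up to a phase, and $Q(0)=0$ if $\deg f<d$. If $f$ is even, uniqueness implies that $Q$ can be taken real.

\textit{iii) Realization.} Every $Q$ of degree at most $d$ without roots on the circle comes from a ladder with $2m$ legs and range $R$. Indeed, split $Q=Q_1\cdots Q_m$ with $\deg Q_i\leq2R$, and take $D$ upper triangular with diagonal entries $w^{-R}Q_i(w)$. The entries above the diagonal are free. A real $Q$ is a product of $mR$ real factors of degree at most two, so in that case $D$ can be taken to have real coefficients.

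\section{Types of topological ladder models and Wilson fermion configurations}

In this section we first construct bands with prescribed minima. We then find the winding numbers compatible with them in each class.

\subsection{Wilson fermion configurations}

As in Ref.~\cite{VP}, we assign a Wilson fermion to each local minimum $q$ of a nonconstant $\rho(k)$, and call it chiral if $q\neq0,\pi$. We take $\rho(q)$ as its mass. For two legs this is half the gap width, the quantity used to separate the six types. For more legs the definition involves a choice. We use the product of the positive bands, and not the lowest band, because the product is what the total edge distribution measures (Sec.~\ref{sec:edge}).

A \textit{configuration} is a set of $s\geq1$ distinct momenta $q_i$ with masses $\rho_i>0$. It is \textit{symmetric} if it is invariant under $q\to-q$. A ladder realizes it if these are all of its Wilson fermions.

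The function $f=\rho^2$ is a trigonometric polynomial of degree at most $d$. It has at most $2d$ critical points, and minima alternate with maxima. Therefore $s\leq d$.

Conversely, given a configuration, define
\begin{equation}
W(k)=\prod_{i=1}^{s}\left[1-\cos(k-q_i)\right].
\end{equation}
Consider the linear map that sends a real trigonometric polynomial $g$ of degree at most $s$ to the $2s$ numbers $g(q_i)$, $g'(q_i)$. If $g$ is in its kernel, then $w^sg$ is a polynomial of degree at most $2s$ with $s$ prescribed double roots, so $g\propto W$. The domain has dimension $2s+1$, so the map is onto. We may thus choose $f_0$ with $f_0(q_i)=\rho_i^2$ and $f_0'(q_i)=0$, and set
\begin{equation}\label{eq:f}
f=f_0+cW .
\end{equation}
Since $W''(q_i)>0$, every $q_i$ is a nondegenerate minimum of $f$ for large $c$. These $s$ minima and the $s$ maxima between them exhaust the zeros of $f'$, which are therefore simple. In particular there are no other minima, and $f>0$.

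For a symmetric configuration $W$ is even. Replacing $f_0$ by its even part then makes $f$ even.

\subsection{Configurations in the BDI class}

In the BDI class $Q$ can be taken real. Hence $f$ is even and the configuration is symmetric. We write $f=F(\cos k)$, where $F$ is a polynomial of degree at most $d$ with
\begin{equation}\label{eq:F}
Q(w)\,Q(1/w)=F\!\left(\frac{w+1/w}{2}\right).
\end{equation}

To realize a symmetric configuration we start from the even function (\ref{eq:f}). Fact \textit{ii)} gives a real $Q$ with $\nu=mR$. It stays real if we reflect real roots one at a time and nonreal roots in conjugate pairs. Since $d$ is even, the number of real roots is even. If it is nonzero, we reach every $|\nu|\leq mR$. If it is zero, we reach every such $\nu$ with $\nu\equiv mR\pmod 2$. Fact \textit{iii)} then gives a BDI ladder. There are three cases.

\textit{i) $s<d$.} Here $\deg f<d$, so $w=0$ is a real root.

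\textit{ii) $s=d$, with a non-chiral fermion.} Chiral fermions come in pairs and $d$ is even, so both $0$ and $\pi$ occur. With $u=\cos k$,
\begin{equation}
W=(1-u^2)\prod_{0<q_i<\pi}(u-\cos q_i)^2 .
\end{equation}
For large $c$ we have $F(2)<0<F(1)$. Thus $F$ vanishes at some $u>1$, and by Eq.~(\ref{eq:F}) $Q$ has a real root.

\textit{iii) $s=d$, with all fermions chiral.} Take any BDI ladder with this configuration. Its $F$ has $d/2$ minima in $(-1,1)$ and $d/2-1$ maxima between them. These exhaust the zeros of $F'$. So $F$ has degree $d$ and grows monotonically beyond its outermost minima, which makes it positive on the whole real axis. By Eq.~(\ref{eq:F}), $Q$ has no real root, and $\deg F=d$ also excludes $w=0,\infty$. The $mR+\nu$ roots inside the circle therefore come in conjugate pairs.

We have obtained the following.

\textit{Result 1.} Let $\nu\neq0$. A configuration of $s$ Wilson fermions is realized by a BDI ladder with $2m$ legs, range $R$ and winding number $\nu$ if and only if it is symmetric,
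\begin{equation}\label{eq:bounds}
s\leq2mR,\qquad|\nu|\leq mR,
\end{equation}
and, when it consists of $2mR$ chiral fermions, $\nu\equiv mR\pmod2$.

\subsection{Configurations in the AIII class}

Roots can now be reflected one at a time, so every $f$ is compatible with every $|\nu|\leq mR$. What remains is to decide when time reversal symmetry can be broken. We assume $\nu\neq0$ and distinguish four cases.

\textit{i) Non-symmetric configuration.} The function (\ref{eq:f}) is not even, so the class is AIII.

\textit{ii) Symmetric configuration with $s<d$.} Start from an even $f$ and replace it by $f+\eta W\sin k$. This has degree at most $d$, and the same values and derivatives at the $q_i$. Since the zeros of $f'$ are simple, no critical point is created for small $\eta\neq0$. The configuration is unchanged and $\rho$ is not even.

\textit{iii) Symmetric configuration with $s=d$ and $m\geq2$.} In the triangular realization, set the $(1,2)$ entry of $D$ to $\lambda(1+ie^{ik})$ and the other off-diagonal entries to zero. This adds $4\lambda^2(1-\sin k)$ to $\operatorname{tr}M^2$ without changing $z$. The class is AIII for all $\lambda>0$ except at most one value.

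\textit{iv) Symmetric configuration with $s=d$ and $m=1$.} For any ladder with this configuration, $f(k)-f(-k)$ has double zeros at all $q_i$ and is therefore a multiple of $W$. It is odd and $W$ is even, so $f$ is even.

If $|\nu|=R$, all roots lie on one side of the circle. By fact \textit{ii)}, after reflecting all of them if necessary, they are invariant under conjugation. Then $Q$ is real up to a phase and the class is necessarily BDI.

If $0<|\nu|<R$, then $d\geq4$ and some fermion is chiral. As $c\to\infty$, the $2d$ roots of $w^df$ converge in pairs to the points $e^{iq_i}$. They are symmetric under $w\to1/w^*$ and avoid the circle, so one root of each pair is inside. For large $c$ the Fej\'er-Riesz polynomial thus has simple roots, including a nonreal pair $w_1,w_1^*$. We keep $w_1$, reflect $w_1^*$, and reflect any number of the other $d-2$ roots. This gives every $|\nu|<R$. The roots are no longer invariant under conjugation, so the class is AIII.

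\textit{Result 2.} Let $\nu\neq0$. A configuration is realized by an AIII ladder with $2m$ legs, range $R$ and winding number $\nu$ if and only if Eq.~(\ref{eq:bounds}) holds, with a single exception. A symmetric configuration with $m=1$, $s=2R$ and $|\nu|=R$ occurs only in the BDI class.

For example, a two-leg ladder of range two with four chiral fermions and $\nu=1$ exists for any momenta and masses, but it must break time reversal symmetry. Result 2 also adds a case to Ref.~\cite{VP}, where the only fermion of a single-gap AIII ladder is taken to be chiral. For small $\eta\neq0$, the band $\rho^2=1+(1-\cos k)(1+\eta\sin k)$ belongs to an AIII ladder with $m=R=\nu=1$ whose only fermion is at $q=0$.

\subsection{Number of types}

We now group configurations so as to extend the six types. An AIII type records the number of fermions and their partition into groups of equal mass. A BDI type records the number of non-chiral fermions ($0$, $1$ or $2$), the number $t$ of chiral pairs, and the partition of these pairs into groups of equal mass.

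By Results 1 and 2, every such type with $1\leq s\leq2mR$ occurs, already at $\nu=mR$. With $p(t)$ the number of partitions of $t$ and $p(0)=1$, the numbers of types are
\begin{align}
T_{\rm BDI}&=3\sum_{t=0}^{mR-1}p(t)+p(mR)-1,\\
T_{\rm AIII}&=\sum_{s=1}^{2mR}p(s).
\end{align}
For $mR=1,2,3,4$ they are $3+3$, $7+11$, $14+29$ and $25+66$. The first pair is the classification of Ref.~\cite{VP}.

\section{Canonical topological ladder model}

The bowtie ladder of Ref.~\cite{VP} has an elementary extension. We call a set of $a$-$b$ bonds per cell \textit{canonical} if every topological ladder with $2m$ legs and range $R$ can be supported on it by a change of bases $D_j\to u_bD_ju_a^\dagger$.

The singular value decomposition makes $D_0$ diagonal, with real $u_a$ and $u_b$ if $D_0$ is real. This leaves $m$ vertical rungs and $2Rm^2$ diagonal bonds.

To see that this number is optimal, take a geometry with $n_b$ bonds. The ladders equivalent to it form the image of a smooth map defined on $U(m)\times U(m)\times\mathbb C^{n_b}$. The $2m$ phases of the legs act freely on this space without changing the image point. The map thus factors through a manifold of dimension $2m^2+2n_b-2m$. Topological ladders form a nonempty open set of dimension $2(2R+1)m^2$, which a smooth image of a manifold of lower dimension cannot cover. Hence $n_b\geq2Rm^2+m$.

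\textit{Result 3.} The geometry with $m$ rungs and all $2Rm^2$ diagonal bonds is canonical, and no geometry with fewer bonds is. For $m=R=1$ it is the bowtie ladder.

\section{Topological ladder edge modes}\label{sec:edge}

We first show that a straight cut loses information about the bulk. We then introduce a cut that keeps it, and derive the properties of its edge modes.

For an orthonormal basis $\psi_\alpha$ of the zero modes on the $a$ legs at one edge, we set $\tilde\psi_\alpha(k)=\sum_xe^{-ikx}\psi_{\alpha,x}$ and
\begin{equation}
\mathcal N(k)=\sum_\alpha\tilde\psi_\alpha(k)\,\tilde\psi_\alpha^\dagger(k),\quad n(k)=\operatorname{tr}\mathcal N(k).
\end{equation}
The $m\times m$ matrix $\mathcal N$ is the leg-resolved momentum distribution, including coherences between legs. The total distribution $n$ is normalized so that $\int n\,dk/2\pi$ is the number of modes. Neither depends on the basis $\psi_\alpha$.

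\subsection{Straight cut}

Take $m=1$, range $R$ and $\nu>0$, and keep the cells $x\geq0$. We factorize $z\propto w^\nu g_{\rm in}g_{\rm out}$, with
\begin{equation}
g_{\rm in}=\prod_{\mu_j>0}\Big(1-\frac{w_j}{w}\Big),\quad g_{\rm out}=\prod_{\mu_j<0}\Big(1-\frac{w}{w_j}\Big).
\end{equation}
A state on the $a$ leg is a zero mode when $\tilde\psi$ contains only powers $w^l$ with $l\leq0$ and $z\tilde\psi$ only powers with $l\geq1$. Multiplication by $g_{\rm in}^{\pm1}$ preserves the first property, and multiplication by $g_{\rm out}^{\pm1}$ preserves the second. This gives the known solutions \cite{Verresen,Alase} in the form
\begin{equation}
\tilde\psi=\big(c_0+c_1w^{-1}+\dots+c_{\nu-1}w^{1-\nu}\big)/g_{\rm in}.
\end{equation}
For $R=\nu=1$ both roots are inside the circle, and we recover the law $n\propto1/\rho^2$ of Ref.~\cite{VP}. For $\nu<R$, the $R-\nu$ outer roots drop out. Consider
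\begin{equation}\label{eq:example}
z(k)=(e^{ik}-\alpha)(1-\beta e^{ik}),
\end{equation}
with $\alpha$ real, $\beta$ nonreal and $|\alpha|,|\beta|<1$. This AIII ladder has $\nu=1$, and its edge mode $\psi_x\propto\alpha^x$ is exactly that of a BDI chain. As $|\beta|\to1$, an arbitrarily light Wilson fermion appears near $k=-\arg\beta$ and leaves the edge mode unchanged.

\subsection{Overhanging cut}

We now let the $a$ legs extend $\ell$ cells beyond the $b$ legs. For a left edge we keep the $a$ sites with $x\geq0$ and the $b$ sites with $x\geq\ell$. For a right edge we keep those with $x\leq0$ and $x\leq-\ell$, respectively. From here on $m$ and $\nu$ are arbitrary, and the range may be infinite.

Let $\mathcal W$ be the algebra of matrix functions whose Fourier coefficients obey Eq.~(\ref{eq:decay}). We use the spectral factorization theorem \cite{GK,CG}. It states that a function in $\mathcal W$ that is positive definite at every $k$, here $DD^\dagger$, can be written as
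\begin{equation}
DD^\dagger=G_+G_+^\dagger=G_-G_-^\dagger,
\end{equation}
where $G_+$ and its inverse lie in $\mathcal W$ and contain only harmonics $e^{ijk}$ with $j\geq0$. The same holds for $G_-$ with $j\leq0$. The functions
\begin{equation}
\Theta_L=G_+^{-1}D,\qquad\Theta_R=G_-^{-1}D
\end{equation}
are then unitary and lie in $\mathcal W$. From their Fourier coefficients we define
\begin{equation}
\epsilon_\ell=\sum_{j>\ell}(j-\ell)\big(\|\Theta_{L,-j}\|+\|\Theta_{R,j}\|\big).
\end{equation}
This tends to zero as $\ell\to\infty$. For range $R$, $\Theta_L$ has no harmonics below $-R$ and $\Theta_R$ has none above $R$, so $\epsilon_\ell=0$ for $\ell\geq R$.

In Appendix~B we compute the projector onto the zero modes. If $\epsilon_\ell<1/2$, all of them lie on the $a$ legs, and
\begin{align}
\mathcal N_L(k)&=\ell-i\,\Theta_L^\dagger(k)\,\Theta_L'(k),\nonumber\\
\mathcal N_R(k)&=\ell+i\,\Theta_R^\dagger(k)\,\Theta_R'(k),\label{eq:N}
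\end{align}
each with an error of norm at most $\delta_\ell=2\epsilon_\ell/(1-2\epsilon_\ell)$ at every $k$.

The traces can be written without $G_\pm$. We expand $\ln\rho=\sum_lr_le^{ilk}$ and define
\begin{equation}
h(k)=\sum_l|l|\,r_l\,e^{ilk}.
\end{equation}
The function $g=\det G_+$ has modulus $\rho$, and $g'/g$ contains only strictly positive harmonics. Its real part is $(\ln\rho)'$, which forces $g'/g=\sum_{l>0}2il\,r_le^{ilk}$. Its imaginary part is then $(\arg g)'=h$. In the same way, $(\arg\det G_-)'=-h$. Since $-i\operatorname{tr}\Theta^\dagger\Theta'=(\arg\det\Theta)'$, we arrive at the central result of this section.

\textit{Result 4.} For every gapped chiral ladder obeying Eq.~(\ref{eq:decay}), and every $\ell$ with $\epsilon_\ell<1/2$,
\begin{align}
n_L(k)-n_R(k)&=2\varphi'(k),\label{eq:diff}\\
n_L(k)+n_R(k)&=2m\ell-2h(k),\label{eq:sum}
\end{align}
with errors of at most $2m\delta_\ell$, uniformly in $k$. For range $R$ and $\ell\geq R$ both relations are exact.

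\subsection{General properties of the edge modes}

\subsubsection{Bulk-edge correspondence at each momentum}

Integrating Eqs.~(\ref{eq:diff}) and (\ref{eq:sum}) gives $m\ell+\nu$ modes on the left and $m\ell-\nu$ on the right. This is the usual bulk-edge correspondence. Equation~(\ref{eq:diff}) shows that it already holds before the integration.

Equation~(\ref{eq:sum}) gives every $r_l$ with $l\neq0$, and therefore $\rho(k)$ up to a constant factor. The number, momenta and mass ratios of all Wilson fermions can thus be read from the edge modes.

\subsubsection{One peak for each pole}

At finite range we associate with each root the periodic Lorentzian
\begin{equation}
\Lambda_j(k)=\frac{\sinh|\mu_j|}{\cosh\mu_j-\cos(k-\kappa_j)}.
\end{equation}
Its Fourier series is $\sum_le^{-|l\mu_j|}e^{il(k-\kappa_j)}$, and $\Lambda_j=1$ for $|\mu_j|=\infty$. We expand the logarithm of the factor $w(1-w_j/w)$ for an inner root, and of $1-w/w_j$ for an outer one. Each root contributes $(1-\Lambda_j)/2$ to $h$, and $(1+\Lambda_j\operatorname{sgn}\mu_j)/2$ to $\varphi'+mR$. For $\ell=R$, Result 4 becomes
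\begin{equation}\label{eq:lorentz}
n_L=\sum_{\mu_j>0}\Lambda_j,\qquad n_R=\sum_{\mu_j<0}\Lambda_j .
\end{equation}
Every pole contributes one Lorentzian of unit weight, centered at $\kappa_j$ and of height $\coth(|\mu_j|/2)$. Broad ones may merge in the sum. The sign of $\mu_j$ selects the edge, so at a phase transition a peak sharpens and passes from one edge to the other. The fermion hidden in Eq.~(\ref{eq:example}) now appears at the right edge.

\subsubsection{Edge distributions as complete invariants}

We define $\mathcal A_{L,R}=\lim_{\ell\to\infty}(\mathcal N_{L,R}-\ell)$. At finite range the limit is reached at $\ell=R$. We denote by $\mathcal B_{L,R}$ the same quantities when the $b$ legs overhang, which amounts to replacing $D$ by $D^\dagger$.

Suppose that two ladders $D$ and $\bar D$ have the same $\mathcal A_L$. By Eq.~(\ref{eq:N}),
\begin{equation}
(\bar\Theta_L\Theta_L^\dagger)'=\bar\Theta_L\big(\bar\Theta_L^\dagger\bar\Theta_L'-\Theta_L^\dagger\Theta_L'\big)\Theta_L^\dagger=0 .
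\end{equation}
Thus $\bar\Theta_L=C_L\Theta_L$ with $C_L$ constant, and $\bar DD^{-1}=\bar G_+C_LG_+^{-1}$ has no negative harmonics. If $\mathcal A_R$ also agrees, it has no positive harmonics either. Then $\bar D=CD$ with $C$ constant and invertible. Conversely, such a factor does not change the equations for the zero modes on the $a$ legs. Likewise, $\mathcal B_L$ and $\mathcal B_R$ agree if and only if $\bar D=DC'$.

We call a ladder \textit{rigid} if the linear equations $CD_j=D_jC'$, for all $j$, have only the solutions $C=C'\propto1$. Every two-leg ladder is rigid. At range $R$, rigidity fails only where certain minors, which are polynomials in the couplings, all vanish. They do not vanish identically. To see this, take $D_0=1$, $D_1$ real and diagonal with distinct entries, and $D_{-1}$ with all entries equal to one. These force in turn $C=C'$, $C$ diagonal and $C$ scalar. Almost every ladder of range $R$ is therefore rigid, for real as well as for complex couplings.

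\textit{Result 5.} Two ladders have the same $\mathcal A_{L,R}$ if and only if $\bar D=CD$, and the same $\mathcal B_{L,R}$ if and only if $\bar D=DC'$, with constant invertible $C$ and $C'$. A rigid ladder is determined by these four distributions up to one complex factor in $D$. A two-leg ladder is so determined by $\mathcal A_L$ and $\mathcal A_R$ alone.

The remaining factor consists of the unit of energy and the relative phase of the $a$ and $b$ sites.

\subsubsection{Symmetry class correspondence}

Conjugating all couplings sends each distribution $\mathcal A(k)$ to $\mathcal A^*(-k)$. If the four distributions of a rigid ladder are invariant under this map, Result 5 gives $D_j^*=e^{i\theta}D_j$, and a change of phase makes all couplings real. The converse is immediate. Hence a rigid ladder is in the BDI class if and only if its four distributions are invariant in some choice of leg bases.

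In particular, a topological two-leg ladder is BDI if $\mathcal A_L$ and $\mathcal A_R$ are both even, and AIII otherwise. The criterion of Ref.~\cite{VP}, which fails for the straight cut of Eq.~(\ref{eq:example}), thus holds at every range for the overhanging cut.

\section{Finite ladder geometry: the trapezoid ladder}

Both edges can be realized in one finite system. For range $R$ and $N>2R$, we keep the $a$ sites with $0\leq x<N$ and the $b$ sites with $R\leq x<N-R$. We call this the \textit{trapezoid ladder}.

\subsection{Exact zero modes}

Every $b$ site keeps all its bonds. The block $T$ that couples $a$ to $b$ therefore satisfies $TT^\dagger=P_bDD^\dagger P_b\geq\Delta^2P_b$. Here $P_b$ projects onto the retained $b$ sites and $\Delta$ is the smallest positive bulk energy. So the only zero modes are the $d=2mR$ required by the sublattice imbalance \cite{Sutherland}, and all other states have $|E|\geq\Delta$.

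The zero modes of the two semi-infinite ladders, restricted to the trapezoid, solve $T\psi=0$ exactly. They also decay exponentially. Indeed, $G_+=DD^\dagger(G_+^\dagger)^{-1}$ has no harmonics above $2R$, so $\Theta_L$ is rational, and the projector (\ref{eq:Pi}), with $Z=0$, has exponentially decaying entries. The same holds on the right. For large $N$ these $d$ restricted modes are orthonormal up to exponentially small terms, and so form a basis. Equations~(\ref{eq:diff})--(\ref{eq:lorentz}) hold for the trapezoid with that accuracy.

\subsection{Ground state momentum distribution}

The winding density is also visible without isolating the edge modes. Let $\Pi_-$, $\Pi$ and $\Pi_+$ project onto negative, zero and positive energies, so that $2\Pi_-=1-\Pi+(\Pi_--\Pi_+)$. The last term anticommutes with $U_S$. It only connects $a$ to $b$ sites, and does not contribute to the total momentum distribution. The identity contributes the number of sites, $2m(N-R)$.

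In the fermionic ground state with the left zero modes filled and the right ones empty, the total distribution is thus $m(N-R)+(n_L-n_R)/2$. That is,
\begin{equation}
n_{\rm gs}(k)=m(N-R)+\varphi'(k),
\end{equation}
up to terms exponentially small in $N$. It consists of the winding density on top of a flat background.

\subsection{Disorder}

Finally, add any Hermitian single-particle perturbation $H_1$ of norm $v<\Delta/2$. Exactly $d$ states remain in $[-v,v]$, and all others have $|E|\geq\Delta-v$. Let $\bar\Pi$ project onto the former, and let $\bar n$ be their total distribution.

Following Davis and Kahan \cite{DK}, the identity $(1-\bar\Pi)(H+H_1)\Pi=(1-\bar\Pi)H_1\Pi$ gives $\|(1-\bar\Pi)\Pi\|\leq v/(\Delta-v)$. The two projectors have the same rank, so this also bounds $\|\bar\Pi-\Pi\|$. Their difference has rank at most $2d$, and its trace norm bounds the change in the expectation of any function of $k$ of modulus at most one. Therefore
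\begin{equation}
\int\frac{dk}{2\pi}\,|\bar n(k)-n(k)|\leq\frac{2d\,v}{\Delta-v},
\end{equation}
where $n$ is the distribution of the $d$ unperturbed zero modes. The bound does not depend on the length of the ladder.

\appendix

\section{Time reversal criteria}

If $U_TM^*(-k)U_T^\dagger=M(k)$, the spectra at $k$ and $-k$ coincide. Both $\rho$ and $\operatorname{tr}M^2$ are then even, which proves criterion \textit{a)}.

For $m=1$ and $\nu\neq0$, the matrices $M(k)$ span the plane of $\sigma_x$ and $\sigma_y$, and so do the matrices $M^*(-k)$. Conjugation by $U_T$ preserves this plane and sends $\sigma_z$ to $\pm\sigma_z$. Thus $U_T$ is diagonal or antidiagonal. The antidiagonal case gives $z(k)=e^{i\theta}z(-k)$, which implies $\nu=0$ and is excluded. The diagonal case gives $z(k)=e^{i\theta}z^*(-k)$, which means that the $D_j$ are real up to a common phase. That phase can be absorbed in the $b$ sites. This proves criterion \textit{b)}.

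\section{Projector onto the zero modes}

Here we derive Eq.~(\ref{eq:N}). A function $K\in\mathcal W$ acts on square-summable sequences by $(K\psi)_x=\sum_jK_j\psi_{x+j}$. For an operator $A$ with $m\times m$ blocks $A_{xy}$, we define
\begin{equation}
\|A\|_1=\sum_{x,y}\|A_{xy}\|,\quad A[k]=\sum_{x,y}e^{-ik(x-y)}A_{xy}.
\end{equation}
This norm is submultiplicative, and it bounds both the operator norm and $\|A[k]\|$. If $\|A\|_1<\infty$, rearranging absolutely convergent sums gives
\begin{equation}\label{eq:rule}
(KA)[k]=K(k)A[k],\quad(AK)[k]=A[k]K(k).
\end{equation}
An orthogonal projector $\Pi$ with $\|\Pi\|_1<\infty$ has finite rank, and the vectors in its range are summable. Its momentum distribution is $\Pi[k]$.

We consider the left edge and write $\Theta=\Theta_L$. Let $P_{\geq\ell}$ and $P_{<\ell}$ project onto the indicated cells. A zero mode on the $a$ legs satisfies $P_{<0}\psi=0$ and $P_{\geq\ell}D\psi=0$. Both $G_+$ and its inverse preserve the sequences supported on $x<\ell$, so the second condition is equivalent to $P_{\geq\ell}\Theta\psi=0$. The zero modes are thus the kernel of
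\begin{equation}
V=\begin{pmatrix}P_{<0}\\ P_{\geq\ell}\,\Theta\end{pmatrix},
\end{equation}
regarded as a map into the direct sum of the ranges of $P_{<0}$ and $P_{\geq\ell}$. Since $\Theta$ is unitary,
\begin{equation}
VV^\dagger=1+Y,\qquad Y=\begin{pmatrix}0&X^\dagger\\ X&0\end{pmatrix},
\end{equation}
with $X=P_{\geq\ell}\Theta P_{<0}$. For each $j>\ell$ the coefficient $\Theta_{-j}$ appears $j-\ell$ times in $X$, and no other coefficient appears. Hence $\|X\|_1\leq\epsilon_\ell$.

For $\epsilon_\ell<1/2$, the Neumann series gives $(1+Y)^{-1}=1-Z$ with $\|Z\|_1\leq\delta_\ell$. The projector onto the kernel is $\Pi=1-V^\dagger(VV^\dagger)^{-1}V$. Using $1-V^\dagger V=P_{\geq0}-\Theta^\dagger P_{\geq\ell}\Theta$, we find
\begin{equation}\label{eq:Pi}
\Pi=\Theta^\dagger B+V^\dagger ZV,\qquad B=\Theta P_{\geq0}-P_{\geq\ell}\Theta .
\end{equation}
The blocks of $B$ are
\begin{equation}
B_{x,x+j}=\Theta_j\left(\mathbf 1_{x\geq-j}-\mathbf 1_{x\geq\ell}\right).
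\end{equation}
The bracket is nonzero for $|\ell+j|$ values of $x$, and its sum over $x$ is $\ell+j$. Therefore $\|B\|_1<\infty$ and
\begin{equation}
B[k]=\sum_j(\ell+j)\,\Theta_je^{ijk}=\ell\,\Theta(k)-i\,\Theta'(k).
\end{equation}
By Eq.~(\ref{eq:rule}), the first term of Eq.~(\ref{eq:Pi}) contributes $\ell-i\Theta^\dagger\Theta'$ to $\Pi[k]$. The second term is $Z_{11}+Z_{12}\Theta+\Theta^\dagger Z_{21}+\Theta^\dagger Z_{22}\Theta$. Since $\Theta(k)$ is unitary, its contribution has norm at most $\|Z\|_1\leq\delta_\ell$. This proves the formula for $\mathcal N_L$.

A zero mode $\chi$ on the $b$ legs would be supported on $x\geq\ell$ and satisfy $P_{\geq0}D^\dagger\chi=0$. Then $\xi=G_+^\dagger\chi$ is also supported on $x\geq\ell$, and $\Theta^\dagger\xi=P_{<0}\Theta^\dagger\xi=X^\dagger\xi$. This gives $\|\xi\|\leq\epsilon_\ell\|\xi\|$, so $\chi=0$.

Finally, the reflection $x\to-x$ turns a right edge into a left edge of the ladder $D(-k)$, whose factor $G_+$ is $G_-(-k)$. It also reverses the momentum. This gives the formula for $\mathcal N_R$.

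\end{document}
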